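\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\rd}{\mathrm d}
\newcommand{\ri}{\mathrm i}
\newcommand{\del}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\bp}{\mathbf p}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\qq}[1]{[\![#1]\!]}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\OO}{O}
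\DeclareMathOperator{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Edge Universality of Sparse Random Matrices\\ by Direct Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of two theorems of Huang and Yau on sparse random matrices with
average degree at least a small power of the dimension: (i) all eigenvalues are optimally
rigid with respect to an explicit random measure; (ii) measured from the edge of this
measure, the extreme eigenvalues have Tracy--Widom fluctuations. Both follow from one
Lindeberg comparison with the GOE, in which only two moments match. Higher moments are
controlled by the symmetries of the observable. The random measure is defined by finitely
many free cumulants of the empirical eigenvalue distribution. The only random matrix
estimates taken from the literature are a weak local semicircle law and rigidity for the GOE.
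\end{abstract}

\section{Introduction}

This paper concerns the law of the largest eigenvalues of a sparse random matrix. The basic
example is the centered and normalized adjacency matrix of the Erd\H{o}s--R\'enyi graph
$G(N,p)$. With $q=\sqrt{pN}$, its entries have variance $1/N$ and $k$-th moment of order
$N^{-1}q^{2-k}$. When $q$ is a small power of $N$, many of these moments move the spectral
edge by more than the Tracy--Widom scale $N^{-2/3}$.

Erd\H{o}s, Knowles, Yau and Yin introduced this class of matrices and proved edge
universality for $q\gg N^{1/3}$ \cite{EKYY1,EKYY2}. Lee and Schnelli \cite{LS} reached
$q\gg N^{1/6}$ with a deterministic shift of the edge; a rate of convergence in this range
is given in \cite{BSX}. For smaller $q$ the shift is random, and its Gaussian fluctuation
dominates \cite{HLY,HK}. For $q\geq N^\varepsilon$, Lee \cite{Lee} constructed a random edge
around which the extreme eigenvalues are optimally rigid, and conjectured that the remaining
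fluctuation is Tracy--Widom. Huang and Yau \cite{HY} proved this conjecture, and extended
rigidity to the whole spectrum.

The proof in \cite{HY} has three steps. A self-consistent equation of high order, with
coefficients indexed by weighted forests, is estimated in high moments to get rigidity.
Edge universality of Dyson Brownian motion \cite{LY,AH} then treats matrices with a small
Gaussian component. A second forest expansion removes this component. To our knowledge this
has been the only proof for all $q\geq N^\varepsilon$. The recent characterization of
limiting point processes by loop equations \cite{BH} offers an alternative to the dynamical
step, but an optimal local law at the random edge is still needed as input; see
\cite[Remark 1.6]{HenK}.

Our proof uses none of these three steps. We replace the entries of $H$ by Gaussian ones,
one at a time. There are about $N^2$ replacements, and each changes the expectation of an
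observable $F$ by $(Nq)^{-1}$ times expected derivatives of $F$ in that entry. It is
therefore enough to show that these expected derivatives are $\OO(1/N)$. We encode a mixed
derivative by a graph, and use two symmetries.
\begin{itemize}
\item $F$ depends only on the eigenvalues. Rotating two coordinates gives a Wick rule,
which reduces every graph to unions of cycles.
\item $F$ depends on the eigenvalues through their distances to the random edge, and the
edge moves like an eigenvalue under $H\mapsto H+sH^j$. So $F$ is almost invariant under this
map, which shows that a graph containing a cycle of length $j+1$ is negligible.
\end{itemize}
Both relations hold up to $1/q$ times other expected derivatives. These errors are absorbed
by iterating one inequality, and never have to be computed. Rigidity follows from the same
comparison.

Several ingredients have precedents. The Lindeberg method entered random matrix theory in
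\cite{Cha,TV}. Gaining a small factor with each expansion is a standard device
\cite{LS,HK,Lee,HY}, and our rule for a vertex of degree one is a relative of the unmatched
index estimates in \cite{SX}. The Wick rule resembles the recursions of Weingarten calculus
\cite{CM}. Changes of variables in the spectrum underlie the transport approach to
$\beta$-ensembles \cite{Shc,BFG}. Our regularized eigenvalues are a variant of those in
\cite{KY,LLM}. The measures in Proposition \ref{p:measure} go back to \cite{BV}, and
truncated free cumulants are used for sparse Pauli Hamiltonians in \cite{DKS}. We have not
seen the comparison principle, Theorem \ref{t:comp}, elsewhere.

\noindent\textbf{Organization.} The model and the results are stated below. Section
\ref{s:comp} proves the comparison principle. Section \ref{s:measure} constructs the random
measure and shows that its quantiles move like eigenvalues. Section \ref{s:final} deduces the
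main results.

\noindent\textbf{Notations.} Throughout, $N$ is large and $\qq{1,N}=\{1,\dots,N\}$. We write
$X\lesssim Y$ or $X=\OO(Y)$ if $|X|\leq CY$, where $C$ may depend on fixed parameters but not
on $N$. An event has overwhelming probability if, for every $D$, it fails with probability
$\OO(N^{-D})$. We write $X\prec Y$ or $X=\OO_\prec(Y)$ if, for every $\delta>0$, the bound
$|X|\leq N^\delta Y$ has overwhelming probability.

\subsection{Sparse random matrices}

\begin{definition}[Sparse random matrices]\label{d:sparse}
Fix $\varepsilon>0$ and let $N^\varepsilon\leq q\lesssim N^{1/2}$. A sparse random matrix is
a real symmetric $N\times N$ matrix $H=(h_{ab})$ whose entries $h_{ab}$, $a\leq b$, are
independent and centered, with
\[
\bE[h_{ab}^2]=\frac1N\quad(a\neq b),\qquad \bE[h_{aa}^2]\leq\frac2N,\qquad
\bE[|h_{ab}|^k]\leq\frac{C_k}{Nq^{k-2}}\quad(k\geq3).
\]
\end{definition}

This class contains that of \cite[Definition 1.1]{HY}: the cumulant bounds assumed there give
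the bounds on even moments, and Cauchy--Schwarz gives the odd ones. It also contains the GOE
matrix $W$, whose entries are Gaussian with variance $(1+\delta_{ab})/N$. We denote the
eigenvalues of $H$ by $\la_1\geq\dots\geq\la_N$, and those of $W$ by $\mu_1\geq\dots\geq\mu_N$.

The free cumulants $\kappa_n$ of a probability measure with moments $M_n$ are defined by the
following identity of formal series (see \cite{NS}):
\begin{equation}\label{e:free}
g(Z(w))=w,\qquad g(z)=\sum_{n\geq0}\frac{M_n}{z^{n+1}},\qquad
Z(w)=\frac1w+\sum_{n\geq1}\kappa_nw^{n-1}.
\end{equation}
Thus $\kappa_1=M_1$, $\kappa_2=M_2-M_1^2$, and in general $\kappa_n$ is a universal
polynomial in $M_1,\dots,M_n$, homogeneous of degree $n$ if $M_k$ is given degree $k$.
Conversely, $M_n$ is a polynomial in $\kappa_1,\dots,\kappa_n$. For a matrix $H$ we take
$M_n=N^{-1}\Tr H^n$, so $\kappa_n=\kappa_n(H)$ is an explicit polynomial in the entries.

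\subsection{Main Results}

Fix an integer $L\geq3/\varepsilon$. Let $\tilde\rho$ be the probability measure whose free
cumulants of orders $2,4,\dots,2L$ are those of $H$, and whose other free cumulants vanish.
By Propositions \ref{p:measure} and \ref{p:cumulants}, it exists with overwhelming
probability; on the exceptional event we let $\tilde\rho$ be the semicircle law. It is
symmetric, with support $[-\tilde L,\tilde L]$. By \eqref{e:free}, its Stieltjes transform
$\tilde m(z)=\int(x-z)^{-1}\rd\tilde\rho(x)$ solves $P(z,\tilde m(z))=0$, where
\[
P(z,m)=1+zm+\kappa_2m^2+\kappa_4m^4+\dots+\kappa_{2L}m^{2L}.
\]
The edge $\tilde L$ is the value of $w^{-1}+\sum_{\ell=1}^L\kappa_{2\ell}w^{2\ell-1}$ at its
critical point near $w=1$. For $x\in[0,1]$ we define $\tilde\gamma_x\in[-\tilde L,\tilde L]$
by $\tilde\rho([\tilde\gamma_x,\tilde L])=x$, so that $\tilde\gamma_0=\tilde L$.

\begin{theorem}\label{t:rigidity}
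Let $H$ be as in Definition \ref{d:sparse}. Uniformly in $i\in\qq{1,N}$,
\[
|\la_i-\tilde\gamma_{(i-1/2)/N}|\prec N^{-2/3}\min\{i,N-i+1\}^{-1/3}.
\]
\end{theorem}

\begin{theorem}\label{t:edge}
Let $H$ be as in Definition \ref{d:sparse}. Fix $k\geq1$, $\delta>0$ and a bounded Lipschitz
function $\Phi:\bR^k\to\bR$. Then
\begin{align*}
&\bE\big[\Phi\big(N^{2/3}(\la_1-\tilde L),\dots,N^{2/3}(\la_k-\tilde L)\big)\big]\\
&\qquad=\bE\big[\Phi\big(N^{2/3}(\mu_1-2),\dots,N^{2/3}(\mu_k-2)\big)\big]
+\OO\big(N^\delta(q^{-1}+N^{-1/3})\big).
\end{align*}
The same holds for $-H$, that is, for the smallest eigenvalues and the edge $-\tilde L$.
\end{theorem}

These are Theorems 1.6 and 1.7 of \cite{HY}. The error there is $\OO(N^{-\mathfrak c})$, with
$\mathfrak c$ taken below $\varepsilon/20$ in the proof. Here any
$\mathfrak c<\min\{\varepsilon,1/3\}$ is allowed.

\begin{remark}
The polynomial in \cite{HY} has the same form as $P$, with coefficients $b_{2\ell}$ generated
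by the forest expansion. They are designed so that the Stieltjes transform $m_N$ of the
eigenvalues solves the corresponding equation, with an error $\OO_\prec(1/N)$ when $\Im z$ is
of order one. By Theorem \ref{t:rigidity}, $P$ has this property too. Subtracting the two
equations at finitely many values of $z$ gives $b_{2\ell}-\kappa_{2\ell}\prec1/N$. By
Proposition \ref{p:measure}, the two measures then have the same quantiles and edges up to
$\OO_\prec(1/N)$, so both theorems hold for either measure. This remark is not used below.
\end{remark}

\section{Comparison}\label{s:comp}

\subsection{Truncation}

In the rest of the paper $N^{\varepsilon/2}\leq q\leq N^{1/2}$, and $\cH$ is the set of real
symmetric random matrices whose entries $h_{ab}$, $a\leq b$, are independent and centered, with
\[
|h_{ab}|\leq\frac1q,\qquad \bE[h_{ab}^2]=\frac1N\quad(a\neq b),\qquad \bE[h_{aa}^2]\leq\frac2N.
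\]
In particular $\bE[|h_{ab}|^k]\leq2N^{-1}q^{2-k}$ for $k\geq2$. All estimates will be uniform
over $\cH$.

It suffices to prove the theorems for $H\in\cH$. Indeed, let $H$ be as in Definition
\ref{d:sparse} and fix $0<\delta\leq\varepsilon/2$. Replace $h_{ab}$ by
$h_{ab}\mathbf 1(|h_{ab}|\leq N^\delta/4q)$, center it, and restore the off-diagonal
variances by scaling. The new matrix is in $\cH$, with $qN^{-\delta}$ in place of $q$. By the
moment bounds, for every $D$ it is within $N^{-D}$ of $H$ in norm with overwhelming
probability. The eigenvalues and the $\kappa_n$ therefore change negligibly, and so do the
$\tilde\gamma_x$, by Proposition \ref{p:measure}. We write $\widehat W\in\cH$ for the matrix
obtained from the GOE in this way.

\subsection{Comparison of invariant observables}

Let $X_{ab}=e_ae_b^\top+e_be_a^\top$, and let $\del_{ab}$ be the derivative in the direction
$X_{ab}$. A \emph{graph} $\Gamma$ is a finite multiset of unordered pairs $\{a,b\}$ from
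$\qq{1,N}$, with loops allowed. Its vertices are the indices that occur in it, and $|\Gamma|$
is its number of edges. We put $\del_\Gamma=\prod_{\{a,b\}\in\Gamma}\del_{ab}$. For $j\geq0$ let
\begin{equation}\label{e:D}
\cD_jF(H)=\frac{\rd}{\rd s}F(H+sH^j)\Big|_{s=0}
=\frac12\sum_{a_0,\dots,a_j}h_{a_0a_1}\cdots h_{a_{j-1}a_j}\,\del_{a_ja_0}F(H).
\end{equation}
Let $\cB_J(H)$ be the set of symmetric matrices obtained from $H$ by multiplying at most $J$
of the entries $h_{ab}$, $a\leq b$, by numbers in $[0,1]$. Define
\[
\|F\|_J=\sup_{H\in\cH}\bE\Big[\max_{0\leq|\Gamma|\leq J}\ \sup_{H'\in\cB_J(H)}|\del_\Gamma F(H')|\Big].
\]
We call $F$ \emph{invariant} if $F(OHO^\top)=F(H)$ for all orthogonal matrices $O$.

\begin{theorem}\label{t:comp}
There are $J\geq1$ and $C$, depending only on $\varepsilon$, with the following property. Let
$F$ be a smooth invariant function of a real symmetric $N\times N$ matrix, and let
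\[
B=\|F\|_J+\sum_{j=0}^J\|\cD_jF\|_J.
\]
Then $|\bE[F(H)]-\bE[F(\widehat H)]|\leq CB/q$ for all $H,\widehat H\in\cH$.
\end{theorem}

The proof has a bounded number of steps, depending only on $\varepsilon$. We take $J$ larger
than every number of derivatives or modified entries that occurs in it. For $H\in\cH$ write
\[
\ang\Gamma=\bE[\del_\Gamma F(H)],\qquad
\Lambda_n=\max_{1\leq|\Gamma|\leq n}|\ang\Gamma|,\qquad\Lambda_0=0.
\]
The trivial bound is $\Lambda_n\leq B$. The next proposition gains a factor $N$.

\begin{proposition}\label{p:key}
For each fixed $n$, if $J$ is large enough in terms of $n$ and $\varepsilon$, then
$\Lambda_n\lesssim B/N$.
\end{proposition}

We first record the form of Taylor's formula that we use. Let $U=\del_\Gamma F$, let
$f_1,\dots,f_r$ be distinct pairs, and let $H^0$ be $H$ with the entries at these pairs set to
zero. Fix $s_1,\dots,s_r\geq0$ and an integer $T\geq2(r+1)/\varepsilon$, so that
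$q^{-T}\leq N^{-r-1}$. Expand $U(H)$ around $H^0$, which is independent of
$h_{f_1},\dots,h_{f_r}$. With $\del^{\bp}=\prod_i\del_{f_i}^{p_i}$, we get
\begin{equation}\label{e:taylor0}
\bE\Big[\prod_ih_{f_i}^{s_i}\,U(H)\Big]
=\sum_{|\bp|\leq T}c_{\bp}\,\bE[\del^{\bp}U(H^0)]+\OO(Bq^{-T}),\qquad
c_{\bp}=\prod_i\frac{\bE[h_{f_i}^{s_i+p_i}]}{p_i!},
\end{equation}
where $c_{\bp}$ has an extra factor $2^{-p_i}$ for each loop $f_i$. If all $s_i=0$, then
$c_{\bp}=\OO(1/N)$ for $\bp\neq0$. Hence
\begin{equation}\label{e:zero}
\bE[U(H)]=\bE[U(H^0)]+\OO(B/N).
\end{equation}
If all $s_i\geq1$, then $c_{\bp}=\OO(N^{-r})$. Applying \eqref{e:zero} to each $\del^{\bp}U$
in \eqref{e:taylor0} gives
\begin{equation}\label{e:taylor}
\bE\Big[\prod_ih_{f_i}^{s_i}\,U(H)\Big]
=\sum_{|\bp|\leq T}c_{\bp}\,\bE[\del^{\bp}U(H)]+\OO(BN^{-r-1}).
\end{equation}
In this formula $c_{\bp}=0$ if some $s_i+p_i=1$, and $c_{\bp}=\OO(N^{-r}/q)$ if some
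$s_i+p_i\geq3$.

\begin{proof}[Proof of Theorem \ref{t:comp}]
Take $H$ and $\widehat H$ independent, and replace the entries of one by those of the other,
one at a time. All intermediate matrices are in $\cH$. Two consecutive ones differ at a single
pair $f$, and have the same $H^0$. By \eqref{e:taylor0} with $T=\lceil6/\varepsilon\rceil$,
their expectations of $F$ differ by at most
\[
\sum_{p=2}^T\big|\bE[h_f^p]-\bE[\hat h_f^p]\big|\,\big|\bE[\del_f^pF(H^0)]\big|+\OO(BN^{-3}).
\]
By Proposition \ref{p:key} and \eqref{e:zero}, $\bE[\del_f^pF(H^0)]=\OO(B/N)$. The moments
differ by $\OO(1/(Nq))$ off the diagonal, and by $\OO(1/N)$ on it. Summing over $f$ gives
$\OO(B/q+B/N)$.
\end{proof}

\subsection{Proof of Proposition \ref{p:key}}

For $n\geq1$ we use \eqref{e:taylor} with $T=\lceil2(n+2)/\varepsilon\rceil$, and put
\[
n'=n+T+1,\qquad \cE_n=\frac{\Lambda_{n'}}q+\frac BN.
\]
In Steps 1 and 2, $\Gamma$ is a graph with $n$ edges.

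\noindent\textit{Step 1 (reduce to unions of cycles).}
Let $a$ be a vertex of $\Gamma$, and let $b$ be an index that is not a vertex of $\Gamma$.
Each edge, including a loop, consists of two half-edges. Fix a half-edge $\alpha$ at $a$. Let
$\Gamma^\alpha$ be the graph obtained by moving $\alpha$ to $b$, and let
$\Gamma^{\alpha\beta}$ be obtained by also moving a second half-edge $\beta$ from $a$ to $b$.
We claim the Wick rule
\begin{equation}\label{e:wick}
\ang\Gamma=\sum_{\beta\neq\alpha}\ang{\Gamma^{\alpha\beta}}+\OO(\cE_n),
\end{equation}
where the sum is over the other half-edges at $a$.

Let $A=e_be_a^\top-e_ae_b^\top$ and $O_s=e^{sA}$. Let $X_1,\dots,X_n$ be the matrices $X_{cd}$
of the edges of $\Gamma^\alpha$. Since $F$ is invariant,
\[
\nabla^nF(O_sHO_s^\top)\big[O_sX_1O_s^\top,\dots,O_sX_nO_s^\top\big]
\]
does not depend on $s$. Differentiate at $s=0$. We have
$[A,H]=\sum_c(h_{ac}X_{bc}-h_{bc}X_{ac})$. Since $Ae_a=e_b$ and $Ae_b=-e_a$, the commutator
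$[A,X_{cd}]$ is a sum over the two half-edges of $\{c,d\}$: one at $a$ is moved to $b$ with
sign $+$, and one at $b$ is moved to $a$ with sign $-$. The only half-edge of $\Gamma^\alpha$
at $b$ is $\alpha$. We obtain the exact identity
\[
\del_\Gamma F-\sum_{\beta\neq\alpha}\del_{\Gamma^{\alpha\beta}}F
=\sum_{c=1}^N(h_{ac}\del_{bc}-h_{bc}\del_{ac})\,\del_{\Gamma^\alpha}F.
\]
Take expectations and apply \eqref{e:taylor} with $r=1$. The two indices $c\in\{a,b\}$
contribute $\OO(B/N)$. For every other $c$, the two terms with $p=1$ are both
$N^{-1}\bE[\del_{ac}\del_{bc}\del_{\Gamma^\alpha}F]$, and they cancel. What remains is
$\OO(\Lambda_{n'}/(Nq)+B/N^2)$. Summing over $c$ proves \eqref{e:wick}.

If $a$ has degree one, \eqref{e:wick} says that $\ang\Gamma=\OO(\cE_n)$. If $a$ has degree at
least three, it replaces $\Gamma$ by graphs with $n$ edges and one more vertex. A graph with
$n$ edges has at most $2n$ vertices, so this procedure stops. Up to $\OO(\cE_n)$, therefore,
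$\ang\Gamma$ is a sum of boundedly many terms in which every vertex has degree two. Such a
graph is a disjoint union of cycles, where loops and double edges count as cycles.

If $a$ has degree two, \eqref{e:wick} says that renaming $a$ as $b$ changes $\ang\Gamma$ by
$\OO(\cE_n)$. Thus isomorphic unions of cycles have the same value up to $\OO(\cE_n)$.

\noindent\textit{Step 2 (estimate a union of cycles).}
Let $\Gamma$ be the disjoint union of a cycle of length $j+1\geq1$ and a possibly empty union
of cycles $\Gamma'$, with vertex set $V'$. By \eqref{e:D} and the definition of $B$,
\begin{equation}\label{e:walks}
\frac1N\sum_{a_0,\dots,a_j}\bE\big[\del_{\Gamma'}\big(h_{a_0a_1}\cdots h_{a_{j-1}a_j}\,
\del_{a_ja_0}F\big)\big]=\frac2N\bE[\del_{\Gamma'}\cD_jF]=\OO(B/N).
\end{equation}
We view $a_0,\dots,a_j$ as a walk with $j$ steps, and evaluate the left side.

First consider walks that meet $V'$ and have $v$ distinct vertices outside $V'$. There are
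$\OO(N^v)$ of them. By connectedness, the steps of such a walk include at least $v$ distinct
pairs with an endpoint outside $V'$. The corresponding factors $h$ are not differentiated by
$\del_{\Gamma'}$. By the Leibniz rule and \eqref{e:taylor}, the expectation is
$\OO(BN^{-v})$. These walks contribute $\OO(B/N)$ to \eqref{e:walks}.

Now consider walks that avoid $V'$. Then $\del_{\Gamma'}$ acts only on $F$. Let the steps be
the distinct pairs $f_1,\dots,f_r$, with multiplicities $s_1+\dots+s_r=j$. Such a walk has at
most $r+1$ vertices, so there are $\OO(N^{r+1})$ of them. Apply \eqref{e:taylor} with
$U=\del_{\Gamma'}\del_{a_ja_0}F$. Its error terms contribute $\OO(B/N)$ to \eqref{e:walks},
and the terms with some $s_i+p_i\geq3$ contribute $\OO(\Lambda_{n'}/q)$. In the remaining
nonzero terms $s_i+p_i=2$ for all $i$, so $|\bp|=2r-j$. There are three cases.
\begin{enumerate}
\item $r<j$. The derivative of $F$ has order $|\Gamma'|+1+2r-j$, which lies between $1$ and
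$n-1$. These terms contribute $\OO(\Lambda_{n-1})$.
\item $r=j$ and the walk repeats a vertex. There are $\OO(N^j)$ such walks, and
$c_{\bp}=\OO(N^{-j})$. They contribute $\OO(B/N)$.
\item The vertices $a_0,\dots,a_j$ are distinct. There are $N^{j+1}(1+\OO(1/N))$ such walks.
Here $c_{\bp}=N^{-j}$, and the derivative of $F$ is given by a graph isomorphic to $\Gamma$.
By Step 1, they contribute $\ang\Gamma+\OO(\cE_n)$.
\end{enumerate}
Thus \eqref{e:walks} gives $\ang\Gamma=\OO(\Lambda_{n-1}+\cE_n)$.

\noindent\textit{Step 3 (iterate).}
Steps 1 and 2 show that $\Lambda_n\lesssim\Lambda_{n-1}+\cE_n$. Since $\cE_n$ is nondecreasing
in $n$, induction gives
\[
\Lambda_n\lesssim\frac{\Lambda_{n'}}q+\frac BN.
\]
Apply this inequality $\lceil2/\varepsilon\rceil$ times, and bound the last $\Lambda$ by $B$.
Since $q^{-2/\varepsilon}\leq1/N$, we get $\Lambda_n\lesssim B/N$. \qed

\section{The Random Measure}\label{s:measure}

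\subsection{Construction of the measure}

\begin{proposition}\label{p:measure}
Fix $K\geq2$. There is a neighborhood $\cU\subset\bR^K$ of $\kappa^{sc}=(0,1,0,\dots,0)$ such
that the following holds for $\kappa\in\cU$.
\begin{enumerate}
\item There is a probability measure $\rho_\kappa$ with free cumulants
$\kappa_1,\dots,\kappa_K,0,0,\dots$. Its support is an interval, whose right endpoint is the
value of $Z(w)$ at its critical point near $w=1$. It is symmetric if the odd $\kappa_n$ vanish.
\item The quantile $\gamma_x(\kappa)$, the point of the support with
$\rho_\kappa([\gamma_x,\infty))=x$, is strictly decreasing in $x\in[0,1]$ and smooth in
$\kappa$. The quantile and each of its $\kappa$-derivatives are bounded and continuous on
$[0,1]\times\cU$. Moreover $\gamma_0-\gamma_x\lesssim x^{2/3}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $w=Re^{-\ri\theta}$ and $u=\cos\theta$. Both $\Re Z(w)$ and $\Im Z(w)/\sin\theta$ are
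polynomials in $u$, and are smooth in $R$ and $\kappa$. At $\kappa^{sc}$ they equal
$u(R^{-1}+R)$ and $R^{-1}-R$. By the implicit function theorem, the second vanishes at a
smooth $R=R(u,\kappa)$ close to $1$. This defines a closed curve winding once clockwise
around $0$. On it $Z(w)=f(u,\kappa)$ is real and smooth, and $C^1$-close to $2u$. Let
$\rho_\kappa$ be the image under $f(\cdot,\kappa)$ of the measure
\[
a(u,\kappa)\sqrt{1-u^2}\,\rd u\quad\text{on }[-1,1],\qquad a=R\,\del_uf/\pi>0.
\]
Since $\Im w=-R\sqrt{1-u^2}$ on the lower half of the curve,
\[
\int x^n\rd\rho_\kappa(x)=\frac1{2\pi\ri}\oint wZ^nZ'\,\rd w
=\frac1{n+1}\Res_{w=0}Z^{n+1},\qquad n\geq0.
\]
By Lagrange inversion these are the moments given by \eqref{e:free}; in particular the total
mass is one. If the odd $\kappa_n$ vanish, so do the odd moments. At $u=1$ the equation for
$R$ reads $Z'(R)=0$. This proves the first statement.

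We have $\gamma_x=f(u,\kappa)$, where $u$ solves
\[
x=\int_u^1a(v,\kappa)\sqrt{1-v^2}\,\rd v=(1-u)^{3/2}b(u,\kappa).
\]
The substitution $v=1-(1-u)t$ shows that $b$ is smooth and positive for $u\in(-1,1]$. The
function $(1-u)b^{2/3}$ has a nonzero $u$-derivative on $(-1,1]$. Hence $u$ is a smooth
function of $(x^{2/3},\kappa)$ for $0\leq x\leq2/3$. In the same way it is a smooth function
of $((1-x)^{2/3},\kappa)$ for $1/3\leq x\leq1$. The second statement follows after shrinking
$\cU$.
\end{proof}

\subsection{Free cumulants of sparse random matrices}

\begin{proposition}\label{p:cumulants}
For $H\in\cH$ we have $\|H\|\prec1$ and $\kappa_2-1\prec q^{-2}$. For fixed $n$,
\[
\kappa_n\prec N^{-1}\quad(n\text{ odd}),\qquad \kappa_n\prec N^{-1}+q^{-n/3}\quad(n\geq3).
\]
\end{proposition}

\begin{proof}
A product $M_{n_1}\cdots M_{n_c}$ is $N^{-c}$ times a sum over $c$-tuples of closed walks.
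There are $\OO(N^v)$ tuples with $v$ distinct vertices. Each of them uses at least $v-c$
distinct edges that are not loops. Every distinct edge or loop contributes $\OO(1/N)$ to the
expectation. Thus $\bE[M_{2r}]\lesssim1$ for all $r$, which gives $\|H\|\prec1$.

If all the walks have odd length, no component of their union is a tree, so they use at least
$v$ distinct edges or loops. Hence $\bE[M_n^{2r}]\lesssim N^{-2r}$, and $M_n\prec1/N$, for odd
$n$. Each monomial of an odd free cumulant contains an odd moment, so the bound for odd
$\kappa_n$ follows. Hoeffding's inequality gives $M_2-1\prec q^{-2}$, and thus the bound for
$\kappa_2$.

For the last bound we separate the Gaussian part of $H$. Let $\bE_0$ be the linear functional
on polynomials in the entries that is given by the moment-cumulant formula for independent
entries, with each classical cumulant equal to that of $h_{ab}$ minus that of the GOE entry
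$w_{ab}$. It need not be positive. Since cumulants add, every polynomial $p$ satisfies
\begin{equation}\label{e:split}
\bE[p(H)]=\bE_0\big[\bE_W[p(\,\cdot+W)]\big]=\bE_0[e^{\cL}p],\qquad
\cL p=\tfrac12\bE_W\big[\nabla^2p[W,W]\big].
\end{equation}
The exponential series is finite, because $\cL$ lowers the degree.

Under $\bE_0$, an off-diagonal entry has no cumulants of order one or two. Its cumulant of
order $k\geq3$ is $\OO(N^{-1}q^{2-k})=\OO(N^{-1}q^{-k/3})$. Hence
$\bE_0[h_{ab}^s]=\OO(N^{-1}q^{-s/3})$ for $a\neq b$ and $s\geq1$. Similarly
$\bE_0[h_{aa}^s]=\OO(q^{-s/3})$, since $1/N\leq q^{-2}$. The count of walks above now gives
\begin{equation}\label{e:E0}
\bE_0[M_{n_1}\cdots M_{n_c}]\lesssim q^{-(n_1+\dots+n_c)/3}.
\end{equation}

We let $\cL$ act on the ring of polynomials in the formal variables $1/N,M_1,M_2,\dots$, with
$M_0=1$. Gaussian integration gives $\cL=\cL_0+N^{-1}\cL_1+N^{-2}\cL_2$, where $\cL_0$ and
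$\cL_1$ are derivations that treat $1/N$ as a constant, and
\[
\cL_0M_n=\frac n2\sum_{a+b=n-2}M_aM_b,\qquad \cL_1M_n=\binom n2M_{n-2},\qquad
\cL_2=\sum_{n,m\geq1}nm\,M_{n+m-2}\frac{\del^2}{\del M_n\del M_m}.
\]
The first formula says that $\cL_0g=-gg'$. Differentiating $g(Z(w))=w$ gives $\cL_0Z=w$, so
$\cL_0\kappa_n=0$ for $n\neq2$.

Fix $n\geq3$, and let $I$ be the ideal generated by $\kappa_n$ and $1/N$. Then $\cL_0$
preserves $I^{2r}$, while $\cL_1$ and $\cL_2$ map it into $I^{2r-1}$ and $I^{2r-2}$. So $\cL$
preserves $I^{2r}$, and
\[
e^{\cL}\kappa_n^{2r}=\sum_{l=0}^{2r}N^{-l}\kappa_n^{2r-l}p_l
\]
for some fixed elements $p_l$ of the ring. Every monomial of $\kappa_n^{2r-l}p_l$ has degree
at least $n(2r-l)$. By \eqref{e:split} and \eqref{e:E0},
$\bE[\kappa_n^{2r}]\lesssim(N^{-1}+q^{-n/3})^{2r}$. Markov's inequality finishes the proof.
\end{proof}

\subsection{Regularized classical locations}

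From now on $J$ is the integer from Theorem \ref{t:comp}. The following definition expresses
that a quantity depends weakly on each entry, and moves like an eigenvalue under
$H\mapsto H+sH^j$.

\begin{definition}\label{d:reg}
A smooth invariant function $\xi$ is a regularization of a random variable
$\zeta=\zeta(H)\prec1$ if the following holds for $H\in\cH$ and $0\leq j\leq J$.
\begin{enumerate}
\item[(a)] $\xi(H)=\zeta+\OO_\prec(1/N)$ and $\cD_j\xi(H)=\zeta^j+\OO_\prec(1/N)$.
\item[(b)] The supremum of $|\del_\Gamma\xi(H')|+|\del_\Gamma\cD_j\xi(H')|$ over
$1\leq|\Gamma|\leq J$ and $H'\in\cB_J(H)$ is $\OO_\prec(1/N)$.
\item[(c)] The same supremum, with $\Gamma=\emptyset$ included, is deterministically at most
$N^C$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{p:gamma}
Each $\tilde\gamma_x$ has a regularization $\hat\gamma_x$, with bounds uniform in $x\in[0,1]$.
\end{proposition}

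\begin{proof}
Let $K=2LJ$. Let $\omega$ be a smooth function with compact support in $\cU\subset\bR^K$,
equal to one near $\kappa^{sc}$. Define
\[
\hat\gamma_x(H)=\omega(\kappa)\gamma_x(\kappa),\qquad \kappa=(\kappa_1(H),\dots,\kappa_K(H)).
\]
Since $\cD_jM_n=nM_{n+j-1}$, both $\hat\gamma_x$ and $\cD_j\hat\gamma_x$ are smooth functions
of $M_1,\dots,M_{K+J}$, whose derivatives grow at most polynomially. For $|\Gamma|\geq1$,
$\del_\Gamma M_n(H')$ is a sum of normalized traces of matrices of rank at most two. It is
therefore $\OO((1+\|H'\|)^n/N)$. As $\|H'\|\prec1$ and $\|H'\|\leq N$, we get (b) and (c).

To prove (a), push a compactly supported probability measure forward by $y\mapsto y+sy^j$, and
denote the $s$-derivative at zero by a dot. Since $\dot M_n=nM_{n+j-1}$, we have
$\dot\kappa_n=V_n(\kappa_1,\dots,\kappa_{n+j-1})$ for a universal polynomial $V_n$, which
depends on $j$. Moreover
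\[
\dot g(z)=\int\frac{y^j\,\rd\rho(y)}{(z-y)^2}
=-\del_z\Big(z^jg(z)-\sum_{a<j}M_az^{j-1-a}\Big),
\]
where $\rho$ is the measure. Differentiating $g(Z(w))=w$ gives $\dot Z=-Z'\dot g(Z)$, that is,
\begin{equation}\label{e:V}
\sum_{n\geq1}V_nw^{n-1}=\del_w\Big(wZ^j-\sum_{a<j}M_aZ^{j-1-a}\Big).
\end{equation}

Let $\kappa^0$ be the sequence of free cumulants of $\tilde\rho$, which we also view as a
point of $\bR^K$. Let $v_n=V_n(\kappa^0)$. For this measure the highest power of $w$ in $Z$ is
at most $2L-1$. By \eqref{e:V}, $v_n=0$ for $n>j(2L-1)+1$, and hence for $n>K$. Consequently
the measure $\rho_{\kappa^0+sv}$ and the push-forward of $\tilde\rho$ have the same free
cumulants to first order in $s$, and so the same moments to first order. In terms of
quantiles, this says that
\[
\int_0^1\tilde\gamma_x^{\,n-1}\big(v\cdot\nabla\gamma_x(\kappa^0)-\tilde\gamma_x^{\,j}\big)\rd x=0,
\qquad n\geq1.
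\]
The bracket is continuous in $x$. Polynomials in $\tilde\gamma_x$ are dense in $C[0,1]$,
because $x\mapsto\tilde\gamma_x$ is continuous and injective. Therefore
\begin{equation}\label{e:cov}
v\cdot\nabla\gamma_x(\kappa^0)=\tilde\gamma_x^{\,j},\qquad 0\leq x\leq1.
\end{equation}

If $n>2L$, then $q^{-n/3}\leq N^{-\varepsilon L/3}\leq1/N$. By Proposition \ref{p:cumulants},
$\kappa_n(H)-\kappa_n^0\prec1/N$ for all $n\leq K+J$, and $\omega=1$ near $\kappa$ with
overwhelming probability. On this event $\hat\gamma_x=\gamma_x(\kappa)$ and
$\cD_j\hat\gamma_x=\sum_{n\leq K}V_n\,\del_{\kappa_n}\gamma_x(\kappa)$, with $V_n$ evaluated
at the free cumulants of $H$. Replacing them by $\kappa^0$ costs $\OO_\prec(1/N)$, and (a)
follows from \eqref{e:cov}.
\end{proof}

\section{Optimal Rigidity and Edge Statistics}\label{s:final}

\subsection{Local law for sparse random matrices}

Let $G(z)=(H-z)^{-1}$, and let $m_{sc}$ be the Stieltjes transform of the semicircle law. We
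quote two results. The first is \cite[Theorem 2.2]{HKM}, with $f=0$ and $t=1/\zeta$ there. The
second is \cite[Theorem 2.2]{EYY}, applied to $(1+1/N)^{-1/2}W$.

\begin{theorem}[Weak local law]\label{t:local}
Let $1\leq q\leq N^{1/2}$. Let $H$ be real symmetric with independent centered entries, such
that $\bE[h_{ab}^2]=(1+\OO(\delta_{ab}))/N$ and $\bE[|h_{ab}|^k]\leq N^{-1}q^{2-k}$ for
$k\geq3$. For $z=E+\ri\eta$ with $E\in\bR$ and $1/N<\eta\leq1$, and for $r\geq10$,
\[
\bP\Big(\max_{a,b}|G_{ab}(z)-\delta_{ab}m_{sc}(z)|>1\Big)\leq N^5(C\zeta)^r,\qquad
\zeta=\Big(\frac r{q^2}\Big)^{1/4}+\frac r{(N\eta)^{1/6}}+\frac r{q\log(N\eta)}.
\]
\end{theorem}

\begin{theorem}[Rigidity for the GOE]\label{t:goe}
Let $\gamma^{sc}_x$ be the quantiles of the semicircle law. Uniformly in $i$,
$|\mu_i-\gamma^{sc}_{(i-1/2)/N}|\prec N^{-2/3}\min\{i,N-i+1\}^{-1/3}$.
\end{theorem}

We use the local law only to bound
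\[
\Theta(H)=1+\sup_{E\in\bR,\ 0<\eta\leq1/N}N\eta\max_{a,b}|G_{ab}(E+\ri\eta)|.
\]
Every symmetric matrix has $\Theta\leq N+1$.

\begin{proposition}\label{p:theta}
For $H\in\cH$ we have $\sup_{H'\in\cB_J(H)}\Theta(H')\prec1$.
\end{proposition}

\begin{proof}
Fix a small $\delta>0$ and let $z_0=E+\ri\eta_0$ with $\eta_0=N^{-1+\delta}$. Apply Theorem
\ref{t:local} with $q/2$ in place of $q$ and with $r$ large, on a net of spacing $N^{-3}$ in
$|E|\leq N+1$. For larger $|E|$ we have $\|G\|\leq1$. So with overwhelming probability
$\max_{a,b}|G_{ab}(z_0)|\leq3$ for all $E$.

Let $G'$ be the resolvent of $H'$. The matrix $H-H'$ has at most $2J$ nonzero entries, each at
most $1/q$. The identity $G'=G+G(H-H')G'$ therefore gives $\max_{a,b}|G'_{ab}(z_0)|\leq4$.
For $z=E+\ri\eta$ with $0<\eta\leq\eta_0$ and real $\la$, we have
$|\la-z|\geq(\eta/\eta_0)|\la-z_0|$. By the spectral theorem,
\[
|G'_{ab}(z)-G'_{ab}(z_0)|\leq\frac{\eta_0}\eta\max_c\Im G'_{cc}(z_0).
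\]
Hence $|G'_{ab}(z)|\leq8\eta_0/\eta$, and $\Theta(H')\leq1+8N^\delta$.
\end{proof}

\subsection{Regularized eigenvalues}

\begin{proposition}\label{p:lambda}
Each $\la_i$ has a regularization $\hat\la_i$, with bounds uniform in $i\in\qq{1,N}$.
\end{proposition}

\begin{proof}
We begin with a deterministic estimate. Let $\psi$ be smooth, with $\psi'$ supported in an
interval of length $1/N$ and $\psi^{(m)}=\OO(N^m)$ for each $m\geq0$. We claim that
\begin{equation}\label{e:trace}
\del_\Gamma\Tr\psi(H)=\OO(\Theta^{|\Gamma|}),\qquad|\Gamma|\geq1.
\end{equation}
Let $m=|\Gamma|$. Let $\theta$ be a smooth function supported in $[-1,1]$ and equal to one near
$0$, and put $\varphi(x+\ri y)=\theta(Ny)\sum_{l\leq m}\psi^{(l+1)}(x)(\ri y)^l/l!$. Then
$\bar\del\varphi=\OO(N^2(N|y|)^m)$, and its support has area $\OO(N^{-2})$. By the
Helffer--Sj\"ostrand formula,
\[
\del_{ab}\Tr\psi(H)=2\psi'(H)_{ab}=\frac2\pi\int\bar\del\varphi(z)\,G_{ab}(z)\,\rd x\,\rd y.
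\]
The other $m-1$ derivatives turn $G_{ab}$ into a bounded sum of products of $m$ resolvent
entries. Each entry is at most $\Theta/(N|y|)$, which proves \eqref{e:trace}. Also, an interval
$[E,E+1/N]$ contains at most $2N^{-1}\Im\Tr G(E+\ri/N)\leq2\Theta$ eigenvalues. So
$\Tr\psi(H)=\OO(\Theta)$ if $\psi$ itself is supported in such an interval.

Fix a smooth nondecreasing $\chi$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.
Define
\[
\cN_E(H)=\Tr\chi(N(H-E)),\qquad
\hat\la_i(H)=\int_\bR\big(\chi(\cN_E-i+1)-\mathbf 1(E<0)\big)\rd E.
\]
This is a smooth invariant function. If $E\geq\la_i$ then $\cN_E\leq i-1$, and if
$E\leq\la_i-1/N$ then $\cN_E\geq i$. Hence $|\hat\la_i-\la_i|\leq1/N$, and all derivatives of
$\chi$ vanish at $\cN_E-i+1$ unless $E\in[\la_i-1/N,\la_i]$. The chain rule and
\eqref{e:trace} give
\begin{equation}\label{e:dla}
\del_\Gamma\hat\la_i=\OO(\Theta^{|\Gamma|}/N),\qquad|\Gamma|\geq1.
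\end{equation}

Shifting $H$ by $s$ shifts $\hat\la_i$ by $s$, so $\cD_0\hat\la_i=1$. For every constant $c$,
therefore,
\[
\cD_j\hat\la_i-c^j=(\cD_j-c^j\cD_0)\hat\la_i=\int_\bR\chi'(\cN_E-i+1)\Tr\psi_E(H)\,\rd E,
\qquad\psi_E(y)=(y^j-c^j)N\chi'(N(y-E)).
\]
Apply $\del_\Gamma$ with $c$ fixed, and then set $c$ equal to $\la_i$ of the matrix at which
we evaluate. Only $E\in[c-1/N,c]$ contributes. For these $E$ the function $\psi_E$ is
supported in $[E,E+1/N]$, and $\psi_E^{(m)}=\OO((1+|c|)^jN^m)$. By the bounds in the first
paragraph,
\begin{equation}\label{e:dDla}
\del_\Gamma(\cD_j\hat\la_i-c^j)=\OO\big((1+\|H\|)^j\,\Theta^{|\Gamma|+1}/N\big),
\qquad|\Gamma|\geq0.
\end{equation}
The estimates \eqref{e:dla} and \eqref{e:dDla} hold at every symmetric matrix. With
Propositions \ref{p:cumulants} and \ref{p:theta} they give (a) and (b). With $\Theta\leq N+1$
and $\|H'\|\leq N$ they give (c).
\end{proof}

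\subsection{Proof of Theorem \ref{t:rigidity}}

For $i\in\qq{1,N}$ and $x\in[0,1]$, let $Y=N(\hat\la_i-\hat\gamma_x)$. By (a) of Definition
\ref{d:reg},
\begin{equation}\label{e:Y0}
Y(H)=N(\la_i-\tilde\gamma_x)+\OO_\prec(1),\qquad
\cD_jY(H)=N(\la_i^j-\tilde\gamma_x^{\,j})+\OO_\prec(1)\prec1+|Y(H)|.
\end{equation}
Any $H'\in\cB_J(H)$ is joined to $H$ by a segment in $\cB_J(H)$, along which at most $J$
independent entries vary. So (b) gives, uniformly in $H'$, $j\leq J$ and $1\leq|\Gamma|\leq J$,
\begin{equation}\label{e:Y}
|Y(H')|+|\cD_jY(H')|\prec1+|Y(H)|,\qquad
|\del_\Gamma Y(H')|+|\del_\Gamma\cD_jY(H')|\prec1.
\end{equation}
By (c), exceptional events are negligible when we take expectations of these bounds.

Summing the bound of Theorem \ref{t:goe} over $i$ shows that each moment $M_n$ of $\widehat W$
is within $\OO_\prec(1/N)$ of the semicircle moment. The same follows for the free cumulants.
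By Proposition \ref{p:measure},
\begin{equation}\label{e:goe}
\tilde\gamma_x(\widehat W)=\gamma_x^{sc}+\OO_\prec(1/N).
\end{equation}

Now take $x=(i-1/2)/N$ and $\sigma=(N/\min\{i,N-i+1\})^{1/3}\geq1$. By Theorem \ref{t:goe},
\eqref{e:Y0} and \eqref{e:goe}, $Y(\widehat W)\prec\sigma$. Fix $r\geq1$ and put
\[
F=Y^{2r},\qquad S=\sup_{H\in\cH}\bE[F(H)]<\infty.
\]
By \eqref{e:Y} and the Leibniz rule, $\del_\Gamma F(H')$ and $\del_\Gamma\cD_jF(H')$ are
$\OO_\prec(1+Y(H)^{2r})$ for $0\leq|\Gamma|\leq J$. Thus $B\leq N^{\varepsilon/4}(1+S)$ in
Theorem \ref{t:comp}, and
\[
S\leq\bE[F(\widehat W)]+\frac{CN^{\varepsilon/4}}q(1+S).
\]
Since $q\geq N^{\varepsilon/2}$, we get $S\leq2\bE[F(\widehat W)]+1\prec\sigma^{2r}$. As $r$ is
arbitrary, Markov's inequality gives $Y(H)\prec\sigma$. By \eqref{e:Y0}, this is the claim. \qed

\subsection{Proof of Theorem \ref{t:edge}}

Take $x=0$, and let $Y_i=N(\hat\la_i-\hat\gamma_0)$ for $i\leq k$. Theorem \ref{t:rigidity}
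and the bound $\tilde\gamma_0-\tilde\gamma_x\lesssim x^{2/3}$ give $Y_i(H)\prec N^{1/3}$ for
all $H\in\cH$. Let $\phi$ be a smooth compactly supported probability density on $\bR^k$, and
put
\[
\Psi(y)=\int_{\bR^k}\Phi(N^{-1/3}(y+u))\phi(u)\,\rd u,\qquad F=\Psi(Y_1,\dots,Y_k).
\]
Since $\Phi$ is bounded and Lipschitz, $\Psi$ is bounded, and
$\Psi(y)=\Phi(N^{-1/3}y)+\OO(N^{-1/3})$. Each derivative of $\Psi$ of positive order is
$\OO(N^{-1/3})$. In
\[
\cD_jF=\sum_{i=1}^k\del_i\Psi(Y_1,\dots,Y_k)\,\cD_jY_i,
\]
this factor compensates the bound $\cD_jY_i\prec N^{1/3}$ from \eqref{e:Y}. By \eqref{e:Y} and
the chain rule, $\del_\Gamma F(H')$ and $\del_\Gamma\cD_jF(H')$ are $\OO_\prec(1)$ for
$0\leq|\Gamma|\leq J$. Hence $B\leq N^\delta$, and Theorem \ref{t:comp} gives
\[
\bE[F(H)]=\bE[F(\widehat W)]+\OO(N^\delta/q).
\]
By \eqref{e:Y0},
\[
F(H)=\Phi\big(N^{2/3}(\la_1-\tilde L),\dots,N^{2/3}(\la_k-\tilde L)\big)+\OO_\prec(N^{-1/3}).
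\]
By \eqref{e:goe}, the same formula holds for $F(\widehat W)$ with $\mu_i-2$ in place of
$\la_i-\tilde L$. This proves the estimate. For the smallest eigenvalues we apply it to $-H$,
which has the same even free cumulants as $H$, and hence the same $\tilde L$. \qed

\end{document}
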